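\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf BOUNDARY CONDITIONS for the RIEMANN OPERATOR:\\ A SHARP EXPONENTIAL LAW}\\[1cm]
{\bf ABSTRACT}
\end{center}

\noindent
The Hamiltonian $xp$ is quantized outside the Planck cell with $r$ self-adjoint
boundary conditions. We prove that its spectrum always misses a proportion at least
$e^{-(\pi/2+o(1))r}$ of the zeros of the zeta function. We construct boundary
conditions, with the dihedral symmetry of the cell, that miss a proportion at most
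$e^{-cr}$. On the Riemann hypothesis they attain the exponent $\pi/2$.

\vspace{1cm}

The programme named after Hilbert and P\'olya asks for a self-adjoint operator whose
eigenvalues are the ordinates $\gamma$ of the non-trivial zeros $\rho=\beta+i\gamma$ of
$\zeta(s)$, the continuation of $\sum n^{-s}$. The Riemann hypothesis (RH) is the
assertion that every $\beta$ equals $1/2$. The number of zeros with $0<\gamma\le t$,
counted with multiplicity, is \cite{tit}
\begin{equation}
N(t)=\nu(t)+S(t),\qquad \nu(t)=\frac{\theta(t)}{\pi}+1,\qquad
\theta(t)=\arg\Gamma\Big(\frac14+\frac{it}2\Big)-\frac t2\log\pi .
\label{rvm}
\end{equation}
The smooth part has density $\nu'(t)=\frac1{2\pi}\log\frac t{2\pi}+O(t^{-2})$, and
$S(t)=O(\log t)$ describes the fluctuations.

Berry and Keating \cite{bk} obtained $\nu(E)$ semiclassically from the Hamiltonian $xp$,
cut off at the sides of a Planck cell, and asked for boundary conditions that would
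give the zeros themselves. Aneva \cite{an} argued formally that finitely many
identifications, coming from the dihedral symmetry of the cell, are enough. In the work
of Connes \cite{con} the zeros appear instead as an absorption spectrum. Later
self-adjoint models \cite{srl,bk2,cm} reproduce the mean density of the zeros.
Finite-rank interactions have been used to approach individual zeros \cite{sie,ccm}.

There are also negative results. Endres and Steiner \cite{es} excluded all self-adjoint
realizations of $xp$ on compact graphs, which have the wrong Weyl law. Liu \cite{liu}
excluded the Bender--Brody--M\"uller mechanism in its metric completion. The work
closest to ours is that of Bombieri and Garrett \cite{bg}, who impose one condition on
the Laplace--Beltrami operator of the modular surface. They confront the interlacing of
eigenvalues with the statistics of the zeros, and find that at most $94\%$ of the zeros
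can occur, assuming RH and pair correlation.

We apply that idea to $xp$ with the correct Weyl law and any finite number $r$ of
boundary conditions. The unboundedness of $S(t)$ already prevents an exact match, and
Fujii's moment theorem \cite{fuj} can be used to show that a positive proportion of the
zeros is lost. Our aim is to find how small this proportion can be made. We determine
its exponential rate in $r$.

The classical orbits of $xp$ are hyperbolas, and the cut-off keeps their parts with
$|x|\ge l_x$, $|p|\ge l_p$, where $l_xl_p=h$. We measure energy in units of $\hbar$ and
scale $x$ and $p$ so that $l_x=l_p=1$. The quantum Hamiltonian and the passage to
momentum space are then
\begin{equation}
H=-i\Big(x\partial_x+\frac12\Big),\qquad
(\cF\psi)(p)=\int_{\mathbb R}\psi(x)e^{-2\pi ixp}\,dx .
\end{equation}
As in \cite{bk,an} we take even wave functions. Those that respect the cut-off form the
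Sonine space
\begin{equation}
\cH=\{\psi\in L^2(\mathbb R)\text{ even}:\ \psi=\cF\psi=0\text{ on }(-1,1)\}.
\end{equation}
The square $|x|,|p|\le1$ has dihedral symmetry. Its quarter turn acts as $\cF$, and the
reflection $p\mapsto-p$ acts as complex conjugation $\cC$. Both preserve $\cH$ and
change the sign of $H$. We call an operator $A$ \emph{dihedral} if
$\cF A\cF^{-1}=\cC A\cC=-A$.

Since $H$ is local and anticommutes with $\cF$, it maps $\cH\cap\dom H$ into $\cH$. Call
this restriction $H_{\min}$. We say that a self-adjoint operator $A$, in any closed
subspace of $L^2(\mathbb R)$, is \emph{given by $r$ boundary conditions} if
\begin{equation}
A=H_{\min}\ \text{ on a subspace }\cD\subset\dom H_{\min}
\text{ of codimension at most $r$ in }\dom A .
\label{def}
\end{equation}
The conditions may be non-local. The number of zeros that $A$ misses is
\begin{equation}
M_A(T)=\sum_{0<E\le T}\big(\#\{\rho:\gamma=E\}-\dim\ker(A-E)\big)_+ ,
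\end{equation}
where zeros are counted with multiplicity and $a_+=\max(a,0)$. A zero off the critical
line thus counts as captured if its ordinate is an eigenvalue. We shall prove the
following three statements.

\medskip
\noindent{\bf (I)} {\it For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that,
for all $r\ge1$, every $A$ given by $r$ boundary conditions satisfies}
\begin{equation}
\liminf_{T\to\infty}\frac{M_A(T)}{N(T)}\ \ge\ c_\varepsilon\,e^{-(\pi/2+\varepsilon)r}.
\label{I}
\end{equation}

\noindent{\bf (II)} {\it There is $c>0$ with the following property. For every large
$r$ there is a dihedral self-adjoint operator $A$ in $\cH$, with discrete spectrum and
given by $r$ boundary conditions with $\cD$ dense in $\cH$, such that}
\begin{equation}
\limsup_{T\to\infty}\frac{M_A(T)}{N(T)}\ \le\ e^{-cr}.
\label{II}
\end{equation}

\noindent{\bf (III)} {\it On RH, (II) holds with any $c<\pi/2$, for $r\ge r_0(c)$.}
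\medskip

Statements (I) and (II) are unconditional. The boundary conditions in (II) and (III) are
found by solving an inverse spectral problem whose data are the ordinates, so they give
no evidence for RH.

We begin with the case $r=1$, which rests on the work of de Branges \cite{db} and Burnol
\cite{bur}. For $\psi\in\cH$ put
\[
\Psi(E)=\pi^{-s/2}\Gamma(s/2)\int_0^\infty\psi(x)x^{-s}dx,\qquad s=\tfrac12+iE,
\]
continued analytically. Then $H_{\min}$ becomes multiplication by $E$, while $\cF$ and
$\cC$ send $\Psi(E)$ to $\Psi(-E)$ and $\overline{\Psi(-\bar E)}$. Burnol proved that
$\psi\mapsto\Psi$ is an isometry onto the de Branges space with structure function
\begin{equation}
\mathcal E(s)=\pi^{-s/2}\Gamma(s/2)\Big(1+\frac12\int_1^\infty(\psi_+-\psi_-)(x)\,x^{-s}dx\Big).
\end{equation}
Here $\psi_\pm$ are the even entire solutions of
$\psi_\pm\pm\cF(1_{(-1,1)}\psi_\pm)=2\cos2\pi x$. A real zero of any $\Psi$ can be
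divided out without leaving the space, so $\mathcal E$ has no zero on the critical line.

We have $\psi_+-\psi_-=-\cF\big(1_{(-1,1)}(\psi_++\psi_-)\big)$. On the critical line
the last integral therefore equals
\[
-\chi(s)\int_0^1(\psi_++\psi_-)(x)\,x^{s-1}dx-\int_0^1(\psi_+-\psi_-)(x)\,x^{-s}dx,
\qquad \chi(s)=e^{-2i\theta(E)} .
\]
Partial integration shows that this is $O(1/|E|)$. Let $\varphi(E)$ be the continuous
argument of $\mathcal E(\frac12+iE)/\mathcal E(\frac12)$ with $\varphi(0)=0$. It is odd
and strictly increasing, and for some integer $k_0$
\begin{equation}
\varphi(E)=\theta(E)+\pi k_0+O(1/E)\qquad(E\to+\infty).
\label{phase}
\end{equation}

Define $\lambda_m$ by $\varphi(\lambda_m)=\pi m$ for $m\in\mathbb Z+\frac12$. These are
the zeros of the even real entire function
$\mathcal A(E)=\mathcal E(\frac12+iE)+\mathcal E(\frac12-iE)$. By (\ref{phase}) no
non-zero combination of $\cos\varphi$ and $\sin\varphi$ is square integrable. Theorems
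22 and 29 of \cite{db} then show that the functions $\mathcal A(E)/(E-\lambda_m)$ form
an orthogonal basis, and that $H_{\min}$ is densely defined. We normalize the basis
vectors $e_m$ by real factors, with signs chosen so that $\cF e_m=\cC e_m=e_{-m}$.

The operator $H_0$ defined by $H_0e_m=\lambda_me_m$ is a dihedral self-adjoint extension
of $H_{\min}$. The deficiency indices of $H_{\min}$ are $(1,1)$, so $\dom H_{\min}$ has
codimension one in $\dom H_0$. From (\ref{phase}), as $m\to+\infty$,
\begin{equation}
\nu(\lambda_m)=m+O(1),\qquad \lambda_{m+1}-\lambda_m\sim1/\nu'(\lambda_m).
\label{weyl}
\end{equation}

Now let $A$ be given by $r$ boundary conditions, and let $N_A[a,b]$ be the dimension of
its spectral subspace $V$ for $[a,b]$. Every $\psi\in V\cap\cD$ satisfies
$\|(H_0-\frac{a+b}2)\psi\|\le\frac{b-a}2\|\psi\|$. Hence no non-zero $\psi\in V\cap\cD$
is orthogonal to all $e_m$ with $\lambda_m\in[a,b]$. Since $V\cap\cD$ has codimension at
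most $r$ in $V$, we obtain for $10\le a<b$
\begin{equation}
N_A[a,b]\le N_{H_0}[a,b]+r\le\nu(b)-\nu(a)+r+O(1),
\label{count}
\end{equation}
with an absolute implied constant.

We need a converse that respects the symmetry. {\it Let $k\ge1$, and let real numbers
$\mu_m$, $m\in\mathbb Z+\frac12$, satisfy
\begin{equation}
\mu_{-m}=-\mu_m,\qquad \lambda_{m-k+1}\le\mu_m\le\lambda_{m+k-1}.
\label{slots}
\end{equation}
Then the $\mu_m$, with their repetitions, are the spectrum of a dihedral self-adjoint
operator in $\cH$ that is given by $2k+1$ boundary conditions with $\cD$ dense.}

To prove this, split $\cH$ into the $2k$ subspaces $\cH_j$ spanned by the $e_m$ with
$m\equiv j\pmod{2k}$. In each of them we use the classical theory of rank-one
perturbations \cite{don,ak}. Fix $j$ and put $a_n=\lambda_{j+2kn}$ and
$b_n=\mu_{j+k+2kn}$, so that $a_n<b_n<a_{n+1}$. Let $\xi$ be the indicator function of
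$\bigcup_n(a_n,b_n)$, and set
\begin{equation}
\cM(z)=\exp\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt .
\end{equation}
This is a meromorphic Herglotz function with simple poles $a_n$ and simple zeros $b_n$.

By (\ref{weyl}) and (\ref{slots}), each of the sets $\{\xi=1\}$ and $\{\xi=0\}$ fills at
least a fraction $1/3k$ of $(a_n,a_{n+1})$ when $|n|$ is large. With $\eta=1/4k$ it
follows that, for large $y$,
\[
\pi\eta\le\arg\cM(iy)\le\pi(1-\eta),\qquad
\big|\log|\cM(iy)|\big|\le(1-\eta)\log y+O(1).
\]
Thus $\cM(iy)/y\to0$ and $y\operatorname{Im}\cM(iy)\to\infty$. The Herglotz
representation therefore has no linear term and infinite total mass:
\[
\cM(z)=\alpha+\sum_nq_n^2\Big(\frac1{a_n-z}-\frac{a_n}{1+a_n^2}\Big),\qquad
\alpha,q_n\in\mathbb R,\quad q_n\ne0,\quad\sum_nq_n^2=\infty .
\]

In the coordinates $f_n$ of $\cH_j$, the restriction of $H_0$ to $\sum q_nf_n=0$ is
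densely defined and has deficiency indices $(1,1)$. Put $g_z=(q_n/(a_n-z))_n$. Krein's
formula
\begin{equation}
(A_j-z)^{-1}=(H_0-z)^{-1}-\cM(z)^{-1}\langle\,\cdot\,,g_{\bar z}\rangle\,g_z
\end{equation}
defines a self-adjoint extension $A_j$ of it with compact resolvent. The poles at the
$a_n$ cancel, so the spectrum of $A_j$ consists of the $b_n$, each simple.

The classes $j$ and $-j$ are distinct, because $2j$ is odd. We make the construction for
one class of each pair and put $A_{-j}=-\cF A_j\cF$. Then $A=\bigoplus_jA_j$ has the
spectrum $(\mu_m)$ and anticommutes with $\cF$. It commutes with $\cF\cC$, which is
conjugation of the coordinates, so it is dihedral. It agrees with $H_0$ on a subspace of
codimension $2k$ in $\dom A$. Intersecting this subspace with $\dom H_{\min}$ gives
(\ref{def}) with $r=2k+1$.

The signs of the $q_n$ are still free, and we use them to make $\cD$ dense. Inside
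$\dom H_0$, the domain of $H_{\min}$ is the kernel of a functional $\sum\kappa_mf_m$.
The sequence $\kappa$ can be taken real, since this domain is invariant under $\cF\cC$,
and it is not square summable, since the domain is dense. Choose a class $j$ on which
$\sum\kappa_m^2=\infty$, and divide it into two sets with the same property. Give $q$
the sign of $\kappa$ on one set and the opposite sign on the other. Then no non-trivial
combination of the $2k+1$ functionals has square-summable coefficients, so their common
kernel $\cD$ is dense. This proves the converse.

The problem has now become one about the distribution of the ordinates. Let $\E$ and
$\Pb$ denote mean and probability for $t$ uniform in $[T,2T]$, and put
\[
L=\log T,\qquad \ell=\frac{2\pi}L,\qquad
Q_z(t)=-\frac1\pi\sum_{p\le z}\frac{\sin(t\log p)}{\sqrt p}.
\]
Below, $p$ is a prime, and $T\to\infty$ with all other parameters fixed. We use four
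unconditional estimates:
\begin{align}
&\E\Big|\sum_{p\le z}\frac{a_p}{p^{1/2+it}}\Big|^{2m}\ll m!\Big(\sum_{p\le z}\frac{|a_p|^2}p\Big)^m
&&(z^m\le T/L),\label{sound}\\
&\E|S-Q_z|^{2m}\le(Cm)^{2m}&&(z=T^{c_0/m},\ T\ge T_0(m)),\label{tsang}\\
&\E\big(N(t+\ell)-N(t)\big)^{2m}\ll_m1,\label{fujii}\\
&\#\{\rho:\beta>\sigma,\ 0<\gamma\le T\}\ll T^{1-(\sigma-1/2)/4}L&&(1/2\le\sigma\le1).\label{dens}
\end{align}
Here $m$ is a positive integer, and $C$ and $c_0\in(0,1)$ are absolute constants. The
first estimate is Lemma 3 of \cite{sou}. The second is Tsang's uniform version of a
theorem of Selberg \cite{tsa}, made explicit in \cite{stt}. The third is due to Fujii
\cite{fuj}, and the fourth is Selberg's density theorem \cite[Theorem 9.19(C)]{tit}.

We first prove (II) and (III), by assigning distinct indices $m$ to as many ordinates as
possible. Let $D$ be large and let $T$ be a large power of $2$. Place each ordinate in
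$(T+1,2T-1]$, with its multiplicity, at the point $\nu(\gamma)$, and join it to all
half-integers within distance $D+2$. These half-integers lie in $(\nu(T),\nu(2T))$, so
different dyadic ranges do not compete for them.

By the defect form of Hall's theorem \cite{ore}, a maximal-size matching leaves
unmatched $\max_X(\#X-\#\{\text{neighbours of }X\})$ points, where $X$ runs over sets of
points. The $(D+2)$-neighbourhood of $X$ is a union of disjoint intervals
$[a-D-2,b+D+2]$ with $a,b\in X$. Such an interval contains at least $b-a+2D+3$
half-integers. Write $\tilde f=f\circ\nu^{-1}$. By (\ref{rvm}), for every $u\in(0,1)$
the interval contains at most $b-a+2+\tilde S(b+u)-\tilde S(a-u)$ points of $X$. For any
smooth function $Q$, and $Y=S-Q$, its contribution to the defect is therefore at most
\[
(|\tilde Y(b+u)|-D)_++(|\tilde Y(a-u)|-D)_++\int_{a-1}^{b+1}|\tilde Q'| .
\]
We average over $u$ and sum over the disjoint intervals $[a-1,b+1]$. The number of
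unmatched ordinates in $(T,2T]$ is then at most
\begin{equation}
TL\;\E(|S-Q|-D)_++T\,\E|Q'|+O(L).
\label{defect}
\end{equation}

Take $Q=Q_{z_0}$, where $\log z_0=e^{-\pi D}L$. Then (\ref{sound}) gives
$\E|Q'|\ll e^{-\pi D}L$. Given a large $r$, put $k=\lfloor(r-1)/2\rfloor$ and
$D=k-C_1$, with $C_1$ a large absolute constant. For $m>0$ let $\mu_m$ be the ordinate
matched to $m$, or $\lambda_m$ if there is none, and let $\mu_{-m}=-\mu_m$. By
(\ref{weyl}) the conditions (\ref{slots}) hold. Summing (\ref{defect}) over dyadic
ranges, we see that the resulting operator $A$ satisfies
\begin{equation}
\limsup_{T\to\infty}\frac{M_A(T)}{N(T)}\ll e^{-\pi D}
+\limsup_{T\to\infty}\E(|S-Q_{z_0}|-D)_+,\qquad D=\frac r2+O(1).
\label{loss}
\end{equation}

To estimate the last term we use $(Z-V)_+\le V(Z/V)^{2m}$ for $Z\ge0$, $V>0$, together
with Mertens' bound $\sum_{z_0<p\le z}1/p\le\pi D$ for $z\le T^{\pi/4}$. Let
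$m=\lfloor c_1D\rfloor$ and $z=T^{c_0/m}$. By (\ref{tsang}) and (\ref{sound}),
\[
\big(\E|S-Q_{z_0}|^{2m}\big)^{1/2m}\le Cm+O(\sqrt{mD})\le D/e
\]
if $c_1$ is small enough. The last term of (\ref{loss}) is then at most $De^{-2m}$,
which proves (II).

For (III) we split the primes as in \cite{sou}. On RH, Selberg's formula
\cite[Theorem 14.21]{tit} states that, for $4\le x\le t^2$ and
$\sigma_1=\frac12+1/\log x$,
\[
S(t)=-\frac1\pi\sum_{n<x^2}\frac{\Lambda_x(n)\sin(t\log n)}{n^{\sigma_1}\log n}
+O\Big(\frac1{\log x}\Big|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+it}}\Big|
+\frac{\log t}{\log x}\Big),
\]
where $\Lambda_x(n)=\Lambda(n)\min\{1,\log(x^2/n)/\log x\}$. With
$x^2=z_2=T^{1/n_0}$ this gives
\[
|S-Q_{z_2}|\le C_2\big(n_0+|U_1|+|U_2|+|U_3|\big),
\]
with $C_2\ge1$ absolute. Here $U_1$ and $U_2$ have the form
$\sum_{p\le z_2}a_pp^{-1/2-it}$ with $a_p\ll\log p/\log z_2$, and
$U_3=\sum_{p\le x}a_pp^{-1-2it}$ with $a_p\ll1$.

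Fix $0<\varepsilon<1/4$, and take $n_0=\lfloor\varepsilon D/C_2\rfloor$ and
$z_1=T^{1/4D}$. Then $z_0<z_1<z_2$ and $\sum_{z_1<p\le z_2}1/p\ll_\varepsilon1$. Hence
\[
|S-Q_{z_0}|\le|Q_{z_1}-Q_{z_0}|+\varepsilon D+R,\qquad
R=|Q_{z_2}-Q_{z_1}|+C_2\sum_i|U_i| ,
\]
and (\ref{sound}) gives $\E R^{2m}\le(C_\varepsilon m)^m$ for $m<n_0$. Choosing
$m=n_0-1$, we find
\[
\E(R-\varepsilon D)_+\le e^{-c'_\varepsilon D\log D}
\]
for large $D$, with $c'_\varepsilon>0$.

For the main term take $V=(1-2\varepsilon)D$ and $m=\lfloor\pi V^2/D\rfloor$. Then
$z_1^m\le T^{\pi/4}$, so (\ref{sound}) applies and yields
\begin{equation}
\E(|Q_{z_1}-Q_{z_0}|-V)_+\ll V\,m!\Big(\frac D{\pi V^2}\Big)^m
\le V\frac{m!}{m^m}\ll D^{3/2}e^{-\pi(1-2\varepsilon)^2D}.
\end{equation}
Inserting the last two bounds in (\ref{loss}) proves (III), since $\varepsilon$ is
arbitrary.

We turn to (I). We shall show that a window of $W$ mean spacings contains, often enough,
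an interval with nearly $(2/\pi)\log W$ zeros more than its share. This is the behaviour
of a log-correlated field. It is known for the sine process \cite{hp}, and it is
analogous to the conjecture of \cite{fhk} and the theorems of \cite{naj,abbrs} on
intervals of length one. We use Kistler's multiscale second moment method \cite{kis}, as
\cite{abbrs} does. Our windows hold boundedly many mean spacings, and zeros off the line
are handled by (\ref{dens}).

Fix an integer $J\ge1$, on which implied constants may now depend. Let $K$ be a large
integer, and put
\[
W=K^{J+1},\qquad \cG=\{K,2K,\dots,W\},\qquad \cG'=\cG+2W .
\]
Each grid has $K^J$ points. Choose an even function $w\ge0$ with $\int w=1$ whose
Fourier transform $\hat w=\cF w$ is smooth and supported in $(-1,1)$. Let
$\Phi(u)=\int_{-\infty}^uw$ and $w_K(v)=K^{-1}w(v/K)$. For $x\in\cG$ and $y\in\cG'$
define
\[
F(u)=\int w_K(v)\,1_{(x+v,\,y+v]}(u)\,dv=\Phi\Big(\frac{u-x}K\Big)-\Phi\Big(\frac{u-y}K\Big).
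\]
With $u_\rho=(\gamma-t)/\ell$, the smoothed excess of zeros is
\begin{equation}
\Delta(x,y)=\sum_\rho F(u_\rho)-(y-x).
\end{equation}

Let $A$ be given by $r$ boundary conditions. The number of zeros in an interval is at
most the number of eigenvalues plus the number of missed zeros. Apply (\ref{count}) to
the intervals $t+\ell(x+v,y+v]$ and average over $v$. The range $|v|>\sqrt T$
contributes $o(1)$. For large $T$ and all grid points we get
\[
\Delta(x,y)\le r+C_3+\int_{|v|\le\sqrt T}w_K(v)
\big[M_A(t+\ell(3W+v))-M_A(t+\ell v)\big]dv,
\]
with $C_3$ absolute. The mean of the integral is at most $3W\ell M_A(3T)/T$, and
$N(3T)\sim3T/\ell$. Markov's inequality therefore gives
\begin{equation}
\liminf_{T\to\infty}\frac{M_A(T)}{N(T)}\ge\frac1{9W}\,
\liminf_{T\to\infty}\Pb\Big(\max_{x,y}\Delta(x,y)\ge r+C_3+1\Big).
\label{markov}
\end{equation}

Next we express $\Delta$ through the primes. Put $b_\rho=(\beta-\frac12)/\ell$ and
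$\xi_p=(\log p)/L$. The explicit formula \cite[Theorem 5.12]{ik}, applied to the entire
function $F((\tau-t)/\ell)$ of $\tau$, gives
\begin{gather}
\sum_\rho F(u_\rho-ib_\rho)=y-x+P(y)-P(x)+o(1),\label{expl}\\
P(x)=-\frac1\pi\sum_p\frac{\hat w(K\xi_p)}{\sqrt p}\sin\big((t+\ell x)\log p\big),\nonumber
\end{gather}
where $o(1)$ tends to zero in probability. Indeed, the gamma factor contributes
$y-x+o(1)$, and the terms from the pole are $o(1)$. The squares of primes have mean
square $\ll\sum(\ell W\log p)^2p^{-2}=o(1)$, and higher powers contribute $O(\ell W)$.

The zeros $\rho$ and $1-\bar\rho$ have the same $u_\rho$ and opposite $b_\rho$. Also
$w'(u+ib)\ll e^{2\pi|b|}(1+|u|)^{-4}$. By Taylor's formula, replacing $u_\rho-ib_\rho$
by $u_\rho$ in (\ref{expl}) causes an error $O(\mathcal R(x)+\mathcal R(y))$, where
\[
\mathcal R(x)=\sum_\rho\frac{b_\rho^2}{K^2}\,e^{2\pi|b_\rho|/K}
\Big(1+\frac{|u_\rho-x|}K\Big)^{-4}.
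\]
We divide this sum into three parts.

The zeros with $\gamma\notin[T/2,3T]$ contribute $o(1)$, since
$e^{2\pi|b_\rho|/K}\le T^{1/2K}$. By (\ref{dens}), only $O(TLe^{-\pi b/2})$ of the other
zeros have $|b_\rho|>b$. For each of them the last factor has mean $O(K/TL)$. So those
with $|b_\rho|>K^{1/4}$ contribute a quantity of mean $O(e^{-K^{1/4}})$. The remaining
zeros contribute $O\big(K^{-3/2}\sum(1+|u_\rho-x|/K)^{-4}\big)$. Group them into unit
intervals of $u_\rho$ and use (\ref{fujii}) with Minkowski's inequality. The $2m$-th
moment of their contribution is then $O_m(K^{-m})$.

There are only $2K^J$ grid points, and $m$ is arbitrary. We conclude that for every $B$
\begin{equation}
\limsup_{T\to\infty}\Pb\Big(\max_{x,y}\big|\Delta(x,y)-P(y)+P(x)\big|>1\Big)\ll_BK^{-B}.
\label{approx}
\end{equation}

It remains to find large values of $P(y)-P(x)$. Write $P=X_0+X_1+\dots+X_J$, where $X_j$
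contains the primes with $K^{-j-1}<\xi_p\le K^{-j}$ for $j\ge1$, and $X_0$ those with
$\xi_p\le1/W$. As $T\to\infty$, different levels become uncorrelated. By Mertens'
theorem, for $j\ge1$,
\[
\E X_j(x)X_j(x')\to c_j(x-x'),\qquad
c_j(d)=\frac1{2\pi^2}\int_{K^{-j-1}}^{K^{-j}}\hat w(K\xi)^2\cos(2\pi\xi d)\,\frac{d\xi}\xi .
\]
Since $\hat w(K\xi)^2=1+O(K\xi)$, we have
\begin{equation}
c_j(0)=\sigma^2+O(1),\qquad c_j(d)=O(1)\ \text{ for }|d|\ge K^{j+1},\qquad
\sigma^2=\frac{\log K}{2\pi^2}.
\label{cov}
\end{equation}
The limiting variance of $X_0(y)-X_0(x)$ is $\ll\int_0^{1/W}(W\xi)^2d\xi/\xi\ll1$.

These variables can be compared with Gaussians. Let $\mathbf X$ be a vector of at most
$4J+2$ of the variables $X_j(\cdot)$, $j\ge1$, and $X_0(y)-X_0(x)$. Let $\mathbf G$ be
the centred Gaussian vector with the limiting covariance. Only primes $p\le T^{1/K}$
occur. In a moment of order at most $K/2$ the off-diagonal terms therefore total
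$O_K(T^{-1/4})$. The diagonal terms give the moment in the model with independent uniform
phases $p^{it}$. This tends to the Gaussian moment, because the coefficients of the
individual primes tend uniformly to zero.

Taylor's formula, with $n=\lfloor K/4\rfloor$, now gives
\[
\limsup_{T\to\infty}\big|\E e^{i\eta\cdot\mathbf X}-\E e^{i\eta\cdot\mathbf G}\big|
\le\frac{2\,(C|\eta|^2\log K)^n}{n!}\ll e^{-K}\qquad(|\eta|\le K^{1/4}),
\]
where $C$ depends only on $J$. By Fourier inversion, uniformly over all translates $f$
of a fixed smooth function of compact support,
\begin{equation}
\limsup_{T\to\infty}|\E f(\mathbf X)-\E f(\mathbf G)|\ll_BK^{-B}.
\label{transfer}
\end{equation}

Fix smooth functions with $1_{[1,2]}\le\omega\le1_{[0,3]}$ and
$1_{[-1,1]}\le\omega_0\le1_{[-2,2]}$. Put $v=2\pi\sigma^2=(\log K)/\pi$ and
\begin{equation}
Z=\sum_{x\in\cG,\,y\in\cG'}\omega_0\big(X_0(y)-X_0(x)\big)
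\prod_{j=1}^J\omega\big(X_j(y)-v\big)\,\omega\big(-X_j(x)-v\big).
\end{equation}
If $Z>0$, then $P(y)-P(x)\ge2Jv-2$ for some pair. Both $Z$ and $Z^2$ are sums of at most
$K^{4J}$ terms covered by (\ref{transfer}). Their means may thus be computed in the
Gaussian model, where the levels are independent, with an error $O(K^{-B})$.

For the first moment, note that $y-x\ge W$. By (\ref{cov}) the pair $(X_j(y),-X_j(x))$
has covariance matrix $\sigma^2I+O(1)$. Its density on $[v+1,v+2]^2$ is
$\gg\sigma^{-2}e^{-v^2/\sigma^2}\gg K^{-2}/\log K$. The factor $\omega_0$ has mean
$\gg1$. There are $K^{2J}$ pairs, so
\[
\liminf_{T\to\infty}\E Z\gg(\log K)^{-J}.
\]

For the second moment take two pairs $(x,y)$ and $(x',y')$. Let $n$ be the number of
$j\ge1$ with $|x-x'|\ge K^{j+1}$, and define $n'$ in the same way from $y,y'$. Given
$x,y,n,n'$, there are $O(K^{n+n'+2})$ choices of $x',y'$. The corresponding term of
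$Z^2$ vanishes unless all the variables
\[
-X_j(x),\ X_j(y)\ \ (1\le j\le J),\qquad -X_j(x')\ \ (1\le j\le n),\qquad
X_j(y')\ \ (1\le j\le n')
\]
are at least $v$. There are $q=2J+n+n'$ of them, and by (\ref{cov}) their sum has
variance $q\sigma^2+O(1)$. The exponential Markov inequality with parameter $2\pi$
bounds the probability of this event by
\[
\exp\big(-2\pi qv+2\pi^2q\sigma^2+O(1)\big)\ll K^{-q}.
\]
Summing over all choices gives $\limsup\E Z^2\ll K^2$.

The Cauchy--Schwarz inequality now yields $\liminf\Pb(Z>0)\gg K^{-3}$. Combining this
with (\ref{approx}), we obtain for $K\ge K_0(J)$
\begin{equation}
\liminf_{T\to\infty}\Pb\Big(\max_{x,y}\Delta(x,y)\ge\frac{2J}\pi\log K-3\Big)\gg K^{-3}.
\end{equation}
Take the least integer $K\ge K_0(J)$ with $(2J/\pi)\log K\ge r+C_3+4$. Then
$K\ll e^{\pi r/2J}$, and (\ref{markov}) gives
\begin{equation}
\liminf_{T\to\infty}\frac{M_A(T)}{N(T)}\gg K^{-J-4}\gg
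\exp\Big(-\frac\pi2\Big(1+\frac4J\Big)r\Big).
\end{equation}
Since $J$ is arbitrary, (I) is proved.

Remark: The operator entered the proof of (I) only through (\ref{count}). Hence
(\ref{I}) also holds for every rank-$r$ resolvent perturbation of any self-adjoint
operator whose counting function on $[0,E]$ is $\nu(E)+O(1)$, with $c_\varepsilon$
depending on the implied constant. One may also ask only that distinct eigenvalues,
counted with multiplicity, lie within $D$ mean spacings of the captured zeros. The same
proof then gives (\ref{I}) with $r+2D$ in place of $r$. Together with (\ref{defect}),
this shows that on RH the least proportion of zeros that cannot be matched injectively
to Gram points within $D$ mean spacings is $e^{-(\pi+o(1))D}$.

In summary, finitely many self-adjoint boundary conditions at the Planck cell never
produce all the Riemann zeros, whether or not they have the symmetry proposed in
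\cite{an}. Dihedral boundary conditions can nevertheless make any proportion less than
one of the ordinates into exact eigenvalues of $xp$. To lose only a proportion $\delta$
of the zeros one needs at least $(2/\pi+o(1))\log(1/\delta)$ conditions as
$\delta\to0$. Unconditionally $O(\log(1/\delta))$ conditions suffice, and on RH the
constant $2/\pi$ is attained.

\end{document}
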